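\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BA}{{\mathbb A}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\rA}{{\sf A}}
\newcommand{\rD}{{\sf D}}
\newcommand{\rE}{{\sf E}}
\newcommand{\Pic}{{\rm Pic}\,}
\newcommand{\rank}{{\rm rank}\,}
\newcommand{\divisor}{{\rm div}\,}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ol}{\overline}
\newcommand{\svskip}{\vspace{3mm}}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Rationality of homology planes over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth contractible surface defined over a field $k$ of characteristic zero is
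rational over $k$. This answers Van de Ven's question for surfaces over every such field. More
generally, every $\Q$-homology plane with cyclic first homology group is rational over $k$.
The assertion is false for the smallest non-cyclic group.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $S$ be a smooth, geometrically connected surface over a field $k$ of characteristic zero.
It descends to a finitely generated subfield of $k$, which can be embedded in $\C$. Write
$H_i(S)$ for the integral homology groups of the resulting complex surface. By comparison with
\'etale cohomology, they do not depend, up to isomorphism, on the choices. We call $S$ a
{\em $\Q$-homology plane} if $H_i(S)$ is finite for all $i>0$, and a {\em homology plane} if
these groups vanish. Contractible surfaces are homology planes.

Van de Ven asked whether a smooth contractible complex surface is rational (cf. \cite{AO}).
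Gurjar and Shastri \cite{GS} proved this for all homology planes, and Gurjar, Pradeep and Shastri
\cite{GPS} extended it to $\Q$-homology planes. Their theorems say that $S$ becomes rational over
the algebraic closure $\ol{k}$. They leave open whether $S$ is {\em $k$-rational}, that is,
whether $k(S)$ is purely transcendental over $k$, and even whether $S$ has a $k$-point. This
problem arises also in complex geometry, where $k$ is the function field of the base of a family.

\begin{flushleft}
\underline{\hspace{10cm}}
\end{flushleft}

{\em 2020 Mathematics Subject Classification}\ \ Primary 14E08, 14R05; Secondary 14J26, 14G05

{\em Key words and Phrases}\ \ homology plane, rationality, Galois action, root lattice

\svskip
The purpose of this article is to settle the problem for homology planes, and for all
$\Q$-homology planes with cyclic $H_1$. We work with a smooth projective surface $V$ over $k$
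and a reduced curve $D\subset V$. A bar denotes base change to $\ol{k}$. The following
conditions make sense in any characteristic.

\svskip\noindent
{\bf Hypothesis (H)}\ \ {\em The field $k$ is perfect and $\ol{V}$ is rational. The curve $\ol{D}$
is a tree of smooth rational curves with simple normal crossings, and its components form a basis
of $(\Pic\ol{V})\otimes\Q$. The finite group $\Pic(\ol{V}\setminus\ol{D})$ is cyclic.}

\svskip\noindent
{\bf Theorem A}\ \ {\em
\begin{enumerate}
\item[{\rm (1)}]
If $(V,D)$ satisfies Hypothesis (H), then $V$ is $k$-rational.
\item[{\rm (2)}]
Let $S$ be a $\Q$-homology plane over a field $k$ of characteristic zero. If $H_1(S)$ is cyclic,
then $S$ is $k$-rational. In particular, every homology plane, and so every smooth contractible
surface, is $k$-rational.
\end{enumerate}}

\noindent
{\bf Remark}\ \ (1) By Kambayashi \cite{Ka}, the affine plane has no nontrivial separable forms.
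This gives Theorem A(2) for homology planes of negative logarithmic Kodaira dimension. In
characteristic zero, a smooth surface with the much stronger property of $\BA^1$-contractibility
is isomorphic to $\BA^2_k$ (see \cite{CR}, \cite{DMO}). Dubouloz and Mangolte
\cite[Proposition 2.2]{DM} showed that a real $\Q$-homology plane with real locus $\R^2$ is
$\R$-rational. They use Comessatti's criterion, which is special to $\R$. We know of no earlier
rationality theorem for homology planes of log general type over an arbitrary field. No
classification of such surfaces is used below.

\svskip\noindent
(2) We rely on the work of Manin and Iskovskikh on minimal rational surfaces and their root
lattices (\cite{Ma}, \cite{I1}, \cite{I2}). For other rationality criteria based on it, see Vial
\cite{Vi}, who uses the N\'eron--Severi lattice, and Elagin, Schneider and Shinder \cite{ESS}.
Our contribution is to compare the root lattice with the Galois action on the boundary tree.
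Lemma 5, where this comparison begins, is a variant of a familiar fact: the branches at a vertex
of a unimodular tree have pairwise coprime determinants (cf. \cite{EN}).

\svskip\noindent
(3) We use the geometric rationality theorems of \cite{GS} and \cite{GPS} and do not reprove them.
In positive characteristic, geometric rationality is part of Hypothesis (H).

\svskip
The condition on $H_1(S)$ cannot be dropped.

\svskip\noindent
{\bf Theorem B}\ \ {\em Let $k$ be a field of characteristic zero containing a non-square. Then
there is a $\Q$-homology plane $S$ over $k$ with $H_1(S)\cong(\Z/2)^2$ such that $S\times\BP^n$
is not $k$-rational for any $n\ge0$.}

\svskip
We do not decide what happens for the other non-cyclic groups. Theorem A has the following
consequences.

\svskip\noindent
{\bf Theorem C}\ \ {\em
\begin{enumerate}
\item[{\rm (1)}]
Let $f:X\to Y$ be a dominant morphism of irreducible complex varieties whose general fibres are
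$\Q$-homology planes with cyclic $H_1$. Then $X$ is birational over $Y$ to $Y\times\BP^2$. In
particular, a smooth contractible threefold with such a morphism to a curve is rational.
\item[{\rm (2)}]
Let $k$ have characteristic zero. A faithful action on $\BA^n_k$ of a $k$-torus of dimension at
least $n-3$ has a $k$-rational fixed point. In particular, every action of a $k$-torus on
$\BA^4_k$ has one.
\end{enumerate}}

For families of affine planes, assertion (1) follows from the theorem of Kaliman and Zaidenberg
\cite{KZ}. Assertion (2) concerns the analogue for tori of Serre's question \cite{Se} on rational
fixed points of finite $p$-groups.

A {\em root lattice} is a positive definite integral lattice generated by its {\em roots}, the
vectors of norm $2$. It is an orthogonal sum of lattices $\rA_n$ $(n\ge1)$, $\rD_n$ $(n\ge4)$,
$\rE_6$, $\rE_7$, $\rE_8$, called its {\em components}. The dual of a nondegenerate lattice $N$
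is denoted by $N^*\subset N\otimes\Q$. If a finite group $\Gamma$ acts on $N$ by isometries, we put
\[
N_0=\Bigl\{x\in N\ \Big|\ \sum_{g\in\Gamma}gx=0\Bigr\}.
\]
This is the orthogonal complement of the invariant sublattice $N^\Gamma$.

\section{Minimal models of the surface $V$}

We first relate homology planes to Hypothesis (H).

\begin{lem}
Let $S$ be a $\Q$-homology plane over a subfield $k$ of $\C$. Then $\Pic\ol{S}\cong H_1(S)$. If
this group is cyclic, then $S=V\setminus D$ for a pair $(V,D)$ satisfying Hypothesis (H).
\end{lem}

\Proof
The surface $S$ is affine by \cite{Fu}. Choose a smooth projective completion $V$ over $k$ whose
boundary $D$ has geometrically simple normal crossings. By \cite{GS} and \cite{GPS}, $V_\C$ is
rational. Hence $\ol{V}$ is rational and $\Pic\ol{V}=H^2(V(\C),\Z)$. The boundary of a
$\Q$-homology plane is a tree of rational curves whose components form a basis of
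$H^2(V(\C),\Q)$ (see \cite{Fu} or \cite[Lemma 2.3]{DM}). Since $H_1(D(\C),\Z)=0$, the Gysin
sequence gives $\Pic\ol{S}\cong H^2(S(\C),\Z)$. The last group is isomorphic to $H_1(S)$ by the
universal coefficient theorem.
\QED

For the rest of this section, $(V,D)$ satisfies Hypothesis (H). Contracting successively Galois
orbits of disjoint $(-1)$-curves, we obtain a birational morphism $V\to W$ onto a $k$-minimal
surface. We need two facts about $W$.

\begin{enumerate}
\item[(M1)]
Either $W$ is a del Pezzo surface with $\rank\Pic W=1$, or $\rank\Pic W=2$ and $W$ is a conic
bundle over a curve of genus zero. In the second case there are $8-K_W^2$ singular geometric
fibres, each a pair of $(-1)$-curves, and $K_W^2\ne5,6,7$. See \cite{I1}.
\item[(M2)]
If $K_W^2\ge5$ and $W(k)\ne\emptyset$, then $W$ is $k$-rational. See \cite[\S4]{I2}.
\end{enumerate}

\begin{lem}
The surface $V$ has a zero-cycle of degree one defined over $k$.
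\end{lem}

\Proof
Let $\rho$ be the rank of $\Pic\ol{V}$. Then $K_V^2=10-\rho$. The tree $\ol{D}$ has $\rho$
components, so it has $\rho-1$ double points. It has arithmetic genus zero, so
$D\cdot(K_V+D)=-2$. These three numbers are degrees of zero-cycles over $k$, and
$(10-\rho)+(\rho-1)+4\cdot(-2)=1$.
\QED

\begin{lem}
If $K_W^2\ge5$, then $V$ is $k$-rational.
\end{lem}

\Proof
By Lemma 2, $W$ has a zero-cycle of degree one. It is well known that $W$ then has a $k$-point,
so that (M2) applies. We recall the reason; see \cite[\S9.4]{Po} for the del Pezzo surfaces
involved. Note that a smooth conic with a point of odd degree has a rational point.

Suppose that $W$ is a conic bundle. By (M1) it has no singular fibres. Its base is $\BP^1_k$.
The class of the bundle in the Brauer group of $\BP^1_k$ comes from an element of order at most
two in the Brauer group of $k$. This element is split by an extension of odd degree, so it is
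zero. Hence the fibre over a $k$-point has a $k$-point.

Suppose that $W$ is a del Pezzo surface of Picard rank one. Its degree is $9$, $8$, $6$ or $5$.
In degree $9$ it is a Severi--Brauer surface of index one, hence $\BP^2_k$. In degree $8$ it is
the Weil restriction of a conic over a quadratic extension, and this conic has a point of odd
degree. In degree $6$ the complement of the six lines is a torsor under a torus. After moving the
zero-cycle into this open set, restriction and corestriction show that the torsor is trivial. In
degree $5$ a $k$-point always exists.
\QED

Let $\Lambda$ be $\Pic\ol{V}$ with the {\em negative} of the intersection form. It is a unimodular
lattice. Let $\Gamma$ be the finite image of $\Gal(\ol{k}/k)$ in its isometry group.

\begin{lem}
If $K_W^2\le4$, then $\Lambda_0$ is a root lattice with a component of type $\rD$ or $\rE$.
\end{lem}

\Proof
The lattice $\Lambda$ is the orthogonal sum of $\Pic\ol{W}$ and the span of the total transforms
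of the contracted curves. These total transforms are orthonormal and are permuted by $\Gamma$.
An orbit of length $n$ contributes an orthogonal summand $\rA_{n-1}$ to $\Lambda_0$ (nothing if
$n=1$). It remains to compute $(\Pic\ol{W})_0$.

In the del Pezzo case it is $K_W^\perp$. This is $\rD_5$, $\rE_6$, $\rE_7$ or $\rE_8$ according
as $K_W^2=4,3,2$ or $1$ (see \cite[Chapter IV]{Ma}).

In the conic bundle case it is the orthogonal complement of $K_W$ and the class $F$ of a fibre.
Put $r=8-K_W^2\ge4$, and choose a component $E_i$ of each singular fibre. Then $F^\perp$ has the
basis $F,E_1,\dots,E_r$. The class $nF+\sum x_iE_i$ has norm $\sum x_i^2$, and it is orthogonal
to $K_W$ exactly when $2n+\sum x_i=0$. Thus the lattice is
$\{x\in\Z^r\mid\sum x_i\mbox{ is even}\}=\rD_r$.
\QED

\section{Determination of the root lattice $\Lambda_0$}

This section is purely about lattices. We consider the following data.

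\svskip\noindent
{\bf Hypothesis (L)}\ \ {\em A finite group $\Gamma$ acts by isometries on a unimodular lattice
$\Lambda$, and $L:=\Lambda_0$ is a root lattice. A sublattice $M\subset\Lambda$ with finite
cyclic quotient has a $\Gamma$-stable basis $T$. The set $T$ is the vertex set of a tree on which
$\Gamma$ acts with a fixed vertex $o$, and distinct non-adjacent vertices are orthogonal.}

\svskip
We shall prove that all components of $L$ are of type $\rA$. We regard the tree as hanging from
$o$, so that every other vertex has a parent. The {\em branch} $B_v$ of a vertex $v$ is the
sublattice spanned by $v$ and the vertices below it. Two branches are either nested or orthogonal
with disjoint sets of vertices.

Call two vertices equivalent if they have the same parent and lie in the same $\Gamma$-orbit.
A {\em bunch} is an equivalence class with at least two elements. Let
$\beta=\{v_1,\dots,v_m\}$ be a bunch and put $B=B_{v_1}$. Choose $g_i\in\Gamma$ with
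$g_iv_1=v_i$ and $g_1=1$. Then $g_i$ fixes the common parent, and $g_iB=B_{v_i}$. For $x\in B$
the vector $x-g_2x$ lies in $L$ and has norm $2x^2$. Hence $B$ is positive definite. We put
\[
d(\beta)=|B^*/B|.
\]

The finite groups below are regarded as subgroups of $(M\otimes\Q)/M=(\Q/\Z)^T$ whenever this
makes sense, so that their elements have supports in $T$. One of them is
\[
\Phi=(M^*)_0/M_0\subset M^*/M.
\]

\begin{lem}
With the above notation, the following hold.
\begin{enumerate}
\item[{\rm (1)}]
For every prime $p$, the $p$-rank of $\Phi$ is at most two.
\item[{\rm (2)}]
The vectors $\sum_ig_i\xi_i$ with $\xi_i\in B^*$ and $\sum_i\xi_i=0$ define a subgroup
$\Phi(\beta)\cong(B^*/B)^{m-1}$ of $\Phi$. It is supported on the branches of $\beta$.
\item[{\rm (3)}]
If $\beta$ lies strictly below a vertex of a bunch $\gamma$, then $d(\beta)$ divides $d(\gamma)$.
\end{enumerate}
\end{lem}

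\Proof
(1) We have $M\subset\Lambda=\Lambda^*\subset M^*$, and $M^*/\Lambda$ is dual to the cyclic group
$\Lambda/M$. So $M^*/M$ is generated by two elements.

\svskip\noindent
(2) Put $x=\sum_ig_i\xi_i$. It has integral product with every vertex of the branches $B_{v_i}$.
If $w$ is the common parent, then $x\cdot w=(\sum_i\xi_i)\cdot w=0$. All remaining vertices are
orthogonal to these branches. Thus $x\in M^*$. The sum of the $\Gamma$-translates of $x$ is zero,
so $x\in(M^*)_0$. Modulo $M$, these vectors give the subgroup of elements of sum zero in
$(B^*/B)^m$.

\svskip\noindent
(3) Let $\beta$ lie strictly below $u\in\gamma$. The vectors in (2) lie in
$M^*\cap(B_u\otimes\Q)\subset B_u^*$. Hence $\Phi(\beta)$ is a subgroup of $B_u^*/B_u$.
\QED

The next result removes the bunches whose branches are unimodular.

\begin{lem}
There is a $\Gamma$-stable orthogonal decomposition $\Lambda=U\perp\Lambda'$ with the following
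properties.
\begin{enumerate}
\item[{\rm (1)}]
$U_0$ is a root lattice all of whose components are of type $\rA$.
\item[{\rm (2)}]
$\Lambda'$ satisfies Hypothesis (L) for a tree in which every bunch $\beta$ has $d(\beta)>1$.
\end{enumerate}
\end{lem}

\Proof
Call a vertex {\em good} if it belongs to a bunch $\beta$ with $d(\beta)=1$. Let $U$ be the sum
of the branches of the good vertices. It is the orthogonal sum of the maximal such branches.
Hence it is positive definite, unimodular and $\Gamma$-stable. Therefore
$\Lambda=U\perp\Lambda'$ and $M=U\perp M'$, with $\Lambda'$ unimodular and
$\Lambda'/M'\cong\Lambda/M$. Moreover $L=U_0\perp\Lambda'_0$. Since $L$ is even and positive
definite, each root lies in one of the two summands. So both are root lattices.

\svskip\noindent
(1) Let $v$ be good. By Lemma 5(3), every vertex below $v$ which belongs to a bunch is good. Let
$B_v^-$ be the sum of the branches of the good vertices strictly below $v$. It is unimodular, so
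$B_v=U_v\perp B_v^-$ for a sublattice $U_v$. By induction, $U$ is the orthogonal sum of the $U_v$
over all good $v$, and $gU_v=U_{gv}$ for $g\in\Gamma$.

The stabilizer of $v$ acts trivially on $U_v\cong B_v/B_v^-$. Indeed, a vertex which belongs to
no bunch is fixed by every element fixing its parent. Descending from $v$, we see that the
stabilizer of $v$ fixes all vertices of $B_v$ outside $B_v^-$.

Consequently, if the orbit of $v$ has length $n$, the corresponding summand of $U$ is $U_v^n$,
with $\Gamma$ permuting the factors. It contributes to $U_0$ the orthogonal summand
\[
\{(x_1,\dots,x_n)\in U_v^n\mid x_1+\cdots+x_n=0\}.
\]
A nonzero vector here has at least two nonzero coordinates. So a root has exactly two nonzero
coordinates, equal to $e$ and $-e$ with $e^2=1$. Two vectors of norm one in $U_v$ are orthogonal
or equal up to sign. Thus the roots form an orthogonal union of systems of type $\rA_{n-1}$, one
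for each pair $\pm e$.

\svskip\noindent
(2) The vertices not in $U$ form a $\Gamma$-stable subtree $T'$ containing $o$. For $u\in T'$,
write $u=u'+u''$ with $u'\in M'$ and $u''\in U$. The vectors $u'$ form a $\Gamma$-stable basis of
$M'$. The vector $u''$ lies in the sum of the branches of the good children of $u$. For distinct
$u,w\in T'$ these sums are orthogonal, so $u'\cdot w'=u\cdot w$. Hence $(\Lambda',M',T')$
satisfies Hypothesis (L).

A bunch $\beta$ of $T'$ is a bunch of $T$ with $d(\beta)>1$. For $v\in\beta$, the old branch
$B_v$ is the orthogonal sum of the new branch and the unimodular lattice $B_v\cap U$. So
$d(\beta)$ is unchanged.
\QED

When $M=\Lambda$, as happens for homology planes, Lemma 5(2) gives $d(\beta)=1$ for every bunch.
Then $\Gamma$ acts trivially on $\Lambda'$, and Lemma 6 already determines $L$. The next three
lemmas are needed for a nontrivial cyclic quotient.

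\svskip
{\em In Lemmas 7, 8 and 9 we assume that $d(\beta)>1$ for every bunch $\beta$.}

\begin{lem}
Every bunch is of one of the following types.
\begin{enumerate}
\item[]{\rm Type 2:} two vertices whose parent is fixed by $\Gamma$.
\item[]{\rm Type 3:} three vertices whose parent is fixed by $\Gamma$.
\item[]{\rm Type 4:} two vertices whose parent has an orbit of length two.
\end{enumerate}
All orbits in $T$ have length at most four. For $q=3,4$, the vertices with orbits of length $q$
are those in the branches of the bunches of type $q$, and these branches are pairwise orthogonal.
Every bunch of type 4 lies in a branch of a bunch of type 2.
\end{lem}

\Proof
Let $\beta$ have $m$ vertices, and let the orbit of their parent have length $n$. Then $\beta$ has
$n$ translates, and their branches are disjoint. Choose a prime $p$ dividing $d(\beta)$. By
Lemma 5(2), the $p$-rank of $\Phi$ is at least $n(m-1)$. So $n(m-1)\le2$ by Lemma 5(1), which
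gives the three types.

A vertex in a bunch of type $q$ has an orbit of length $q$. A vertex other than $o$ which is in no
bunch has an orbit of the same length as its parent. The remaining assertions follow.
\QED

Let $n_q$ be the number of orbits of length $q$ in $T$. Then
\begin{equation}
\rank L=n_2+2n_3+3n_4.
\end{equation}
Let $N$ be the span of the vertices not fixed by $\Gamma$. It is the orthogonal sum of the
branches of the bunches of types 2 and 3. Let $\pi:M\otimes\Q\to L\otimes\Q$ be the orthogonal
projection. We introduce three more finite groups:
\[
C=L/M_0,\qquad P=\pi(M)/M_0,\qquad \Delta=L^*/L.
\]
Since $L\cap M=\pi(M)\cap M=M_0$, the first two are subgroups of $(\Q/\Z)^T$.

\begin{lem}
These groups have the following properties.
\begin{enumerate}
\item[{\rm (1)}]
$C$ is cyclic. It is contained in $M^*/M$ and in $N^*/N$.
\item[{\rm (2)}]
$P=P_2\oplus P_3\oplus P_4$, where $P_q\cong(\Z/q)^{n_q}$ is supported on the orbits of length
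$q$. There is a homomorphism $P\to\Delta$ with kernel $P\cap C$.
\item[{\rm (3)}]
$|\Delta|\cdot|C|^2=|P|\cdot|\Phi|$.
\end{enumerate}
\end{lem}

\Proof
(1) We have $C\subset\Lambda/M\subset M^*/M$. A vector of $L$ has coefficient zero at each fixed
vertex, so $L\subset M^*\cap(N\otimes\Q)\subset N^*$.

\svskip\noindent
(2) For an orbit $O\subset T$, let $s_O$ be the sum of its vertices. If $u\in O$, then
$\pi(u)=u-s_O/|O|$. So $P$ is the direct sum of the cyclic groups generated by the classes of
$s_O/|O|$. For $x\in L$ and $y\in M$ we have $x\cdot\pi(y)=x\cdot y\in\Z$. Hence
$\pi(M)\subset L^*$, and this inclusion induces the required homomorphism.

\svskip\noindent
(3) The dual of $\pi(M)$ in $L\otimes\Q$ is $(M^*)_0$. Its index in $(M_0)^*$ is therefore $|P|$.
So $[(M_0)^*:M_0]=|P|\cdot|\Phi|$. The chain $M_0\subset L\subset L^*\subset(M_0)^*$ shows that
the same index equals $|\Delta|\cdot|C|^2$.
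\QED

For a finite abelian group $G$, let $e_p(G)$ be the exponent of the prime $p$ in $|G|$. For
$q=2,4$, let $r_q(G)$ be the number of invariant factors of $G$ divisible by $q$.

\begin{lem}
The discriminant group $\Delta$ satisfies the following estimates.
\begin{enumerate}
\item[{\rm (1)}]
$r_2(\Delta)-(n_2+n_4)$ is even and non-negative, and $r_4(\Delta)\ge n_4-1$.
\item[{\rm (2)}]
$e_3(\Delta)\ge n_3$.
\item[{\rm (3)}]
Either $r_4(\Delta)\ge n_4$ or $e_2(\Delta)\ge n_2+2n_4$.
\end{enumerate}
\end{lem}

\Proof
(1) By Lemma 8, $\Delta$ contains the quotient of $P$ by a cyclic group. Hence
$r_2(\Delta)\ge n_2+n_4-1$ and $r_4(\Delta)\ge n_4-1$. The number $r_2(\Delta)$ is the dimension
of the radical of the bilinear form on $L/2L$. This form is alternating because $L$ is even. So
$r_2(\Delta)\equiv\rank L\equiv n_2+n_4\pmod 2$.

\svskip\noindent
(2) Suppose first that $d(\beta)$ is prime to $3$ for every bunch $\beta$ of type 3. An element
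of $P_3\cap C$ lies in $M^*/M$ and is supported on the branches of these bunches. So it lies in
the sum of their discriminant groups, which has order prime to $3$. Thus $P_3\cap C=0$, and $P_3$
embeds in $\Delta$.

Suppose next that a bunch $\beta$ of type 3 has $3^j\,\|\,d(\beta)$ with $j\ge1$. Then
$\Phi(\beta)$ has $3$-rank at least two, and $e_3(\Phi)\ge2j$. By Lemma 5, every other bunch
$\gamma$ of type 2 or 3 has $d(\gamma)$ prime to $3$. Hence $3^j$ annihilates the $3$-primary part
of $N^*/N$. As $C$ is a cyclic subgroup of $N^*/N$, we get $e_3(C)\le j$. Lemma 8(3) now gives
\[
e_3(\Delta)=n_3+e_3(\Phi)-2e_3(C)\ge n_3.
\]

\noindent
(3) If $d(\beta)$ is odd for every bunch $\beta$ of type 4, the first argument in (2) gives
$P_4\cap C=0$. Then $P_4$ embeds in $\Delta$, and $r_4(\Delta)\ge n_4$.

Suppose that $d(\beta)$ is even for a bunch $\beta$ of type 4. It lies in a branch $B$ of a bunch
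$\gamma$ of type 2. Let $gB$ be the other branch of $\gamma$. Take an element $s\in\Phi(\beta)$ of
order two. It is supported on $B$, whereas each nonzero element of $\Phi(\gamma)$ has a nonzero
component on $gB$. Therefore $\Phi$ contains
\[
\Phi(\gamma)\oplus\langle s\rangle\cong(B^*/B)\oplus\Z/2.
\]
The group $B^*/B$ has even order by Lemma 5(3). By Lemma 5(1), its $2$-primary part is cyclic,
say of order $2^j$. For the same reason, every bunch $\gamma'\ne\gamma$ of type 2 or 3 has odd
$d(\gamma')$. We also see that $e_2(\Phi)\ge j+1$.

Let $\varepsilon\in B^*$ represent a generator of the $2$-primary part of $B^*/B$. The
discriminant bilinear form is nondegenerate, so $\varepsilon^2\equiv c/2^j\pmod\Z$ with $c$ odd.
The $2$-primary part of $N^*/N$ is $(\Z/2^j)^2$, with the orthogonal generators $\varepsilon$ and
$g\varepsilon$.

Put $i=e_2(C)$. We claim that $2i\le j+1$, and may assume that $i\ge1$. Let $x\in L$ represent an
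element of $C$ of order $2^i$. Then
\[
x\equiv2^{j-i}(\lambda\varepsilon+\mu g\varepsilon)\pmod N,
\]
where the integers $\lambda,\mu$ are not both even. Since $x^2$ is an integer, so is
$2^{j-2i}c(\lambda^2+\mu^2)$. But $\lambda^2+\mu^2$ is not divisible by $4$. This proves the claim.
By Lemma 8(3),
\[
e_2(\Delta)=n_2+2n_4+e_2(\Phi)-2i\ge n_2+2n_4.
\]
\QED

We now drop the assumption on the numbers $d(\beta)$.

\begin{lem}
Under Hypothesis (L), every component of $L$ is of type $\rA$.
\end{lem}

\Proof
By Lemma 6 we may replace $\Lambda$ by $\Lambda'$, so that Lemmas 7--9 apply. For a root lattice
$R$ with discriminant group $G=R^*/R$, put
\begin{eqnarray*}
\delta(R)&=&\rank R+r_2(G)-2e_2(G)-2e_3(G),\\
\delta'(R)&=&\rank R-r_2(G)-2r_4(G)-2e_3(G).
\end{eqnarray*}
The function $\delta$ is additive for orthogonal sums. Since $r_2+r_4\le e_2$, we have
$\delta\le\delta'$.

For $R=\rA_{n-1}$ we have $G=\Z/n$. With $i=e_2(G)$ and $j=e_3(G)$,
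\[
n-1\ge(2^i-1)+(3^j-1)\ge(2i-r_2(G))+2j.
\]
So $\delta(\rA_{n-1})\ge0$. For $\rD_n$ the group $G$ has order four, so
$\delta(\rD_n)\ge n-3>0$. For $\rE_6,\rE_7,\rE_8$ the values of $\delta$ are $4,6,8$. It is
therefore enough to show that $\delta(L)\le0$.

\svskip\noindent
{\sc Case 10.1.}\ \ $r_4(\Delta)\ge n_4$ or $r_2(\Delta)\ge n_2+n_4+2$. In either situation
Lemma 9(1) gives $r_2(\Delta)+2r_4(\Delta)\ge n_2+3n_4$. By equation (1) and Lemma 9(2), we obtain
$\delta(L)\le\delta'(L)\le0$.

\svskip\noindent
{\sc Case 10.2.}\ \ Neither inequality holds. Then $r_2(\Delta)=n_2+n_4$ by Lemma 9(1), and
$e_2(\Delta)\ge n_2+2n_4$ by Lemma 9(3). Together with Lemma 9(2), this gives
\[
\delta(L)\le(n_2+2n_3+3n_4)+(n_2+n_4)-2(n_2+2n_4)-2n_3=0.
\]
\QED

\section{A non-rational example and the proofs of the theorems}

Let $k$ have characteristic zero, and let $a\in k$ be a non-square. Consider the smooth affine
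Ch\^atelet surface
\[
Z:\quad x^2-ay^2=t(t^2-1).
\]
Blow up the two points $(x,y,t)=(0,0,\pm1)$, and remove the proper transform of the divisor
$t^2=1$. Call the resulting surface $S$. Geometrically, this is a standard construction of
$\Q$-homology planes with a $\C^*$-fibration (cf. \cite{Fu}, \cite{MS}).

\begin{lem}
The surface $S$ has the following properties.
\begin{enumerate}
\item[{\rm (1)}]
It is a $\Q$-homology plane with $H_1(S)\cong(\Z/2)^2$.
\item[{\rm (2)}]
It is not stably $k$-rational.
\end{enumerate}
\end{lem}

\Proof
(1) We may work over $\C$. The removed divisor is ample relative to the blow-up, so $S$ is affine.
Put $\xi=x+\sqrt a\,y$ and $\eta=x-\sqrt a\,y$. Then $\xi\eta=t(t^2-1)$, and $\xi,\eta$ are local
coordinates at the two centres.

Over $\BA^1\setminus\{0,\pm1\}$, the map $t:S\to\BA^1$ is a trivial $\C^*$-bundle with fibre
coordinate $\xi$. The fibre over $0$ consists of two crossing affine lines $\ell_1$ and $\ell_2$,
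on which $\xi$ and $\eta$ vanish respectively. The fibres over $\pm1$ are $2E_\pm$ with
$E_\pm\cong\C^*$. So $S$ has Euler number one. We have
\[
\divisor t=\ell_1+\ell_2,\qquad \divisor(t\mp1)=2E_\pm,\qquad \divisor\xi=\ell_1+E_++E_-.
\]
The complement of the three special fibres is factorial, and its units are generated by the
constants and these four functions. The four divisors are linearly independent. Hence $S$ has only
constant units, and the relations give $\Pic S_\C\cong(\Z/2)^2$.

On a smooth rational surface, $b_1$ is the rank of the group of units modulo constants. Thus
$b_1(S)=0$. Since $S$ is affine of Euler number one, all its higher Betti numbers vanish too.
Lemma 1 now gives $H_1(S)\cong(\Z/2)^2$.

\svskip\noindent
(2) We recall Manin's computation for this surface. Glue the conic bundles
\[
x^2-ay^2=t(t^2-1)z^2\quad\mbox{and}\quad x'^2-ay'^2=s(1-s^2)z^2
\]
by $s=1/t$, $x'=s^2x$, $y'=s^2y$. This gives a smooth projective model $W$ of $S$ with four
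singular fibres. Over $k(\sqrt a)$ there is a section, and all fibre components are defined. So
the Galois group acts on $\Lambda=\Pic\ol{W}$ through $\Gal(k(\sqrt a)/k)=\langle\sigma\rangle$.

The involution $\sigma$ exchanges the two components of each singular fibre. Hence
$\Lambda^\sigma$ has rank two, and $L=\Lambda_0$ is $\rD_4$ as in Lemma 4. The map $1-\sigma$ is
twice the projection to $L\otimes\Q$. This projection maps $\Lambda$ onto $L^*$, because $L$ is
primitive and $\Lambda$ is unimodular. Therefore
\[
H^1(k,\Pic\ol{W})=L/(1-\sigma)\Lambda=L/2L^*,
\]
a group of order four. This cohomology group is a stable birational invariant of smooth projective
varieties, and it vanishes for projective spaces (see \cite{Ma} and \cite[Appendix 2.A]{CTS}).
\QED

\noindent
{\bf Proof of Theorem A.}\ \ Let $(V,D)$ satisfy Hypothesis (H). The Galois group acts on the dual
tree of $\ol{D}$, so it stabilizes a vertex or an edge. A stable edge is a $k$-rational double
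point of $D$. Blowing it up and adding the exceptional curve to the boundary preserves
Hypothesis (H). So we may assume that some component of $\ol{D}$ is stable.

Let $W$ and $\Lambda$ be as in \S1. Let $T$ be the set of classes of the components of $\ol{D}$,
and let $M$ be their span. Then $\Lambda/M=\Pic(\ol{V}\setminus\ol{D})$ is finite and cyclic.
Suppose that $K_W^2\le4$. By Lemma 4, Hypothesis (L) holds and $\Lambda_0$ has a component of type
$\rD$ or $\rE$. This contradicts Lemma 10. Hence $K_W^2\ge5$, and assertion (1) follows from
Lemma 3.

For assertion (2), we may replace $k$ by a finitely generated field of definition of $S$ and embed
it in $\C$. Then Lemma 1 reduces (2) to (1).
\QED

Theorem B is Lemma 11.

\svskip\noindent
{\bf Proof of Theorem C.}\ \ (1) The morphism $f$ is defined over a finitely generated subfield
$k_0$ of $\C$. A very general point $y\in Y(\C)$ gives an embedding $k_0(Y)\subset\C$, under which
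the generic fibre of $f$ becomes $f^{-1}(y)$. So Theorem A applies to the generic fibre, and $X$
is birational over $Y$ to $Y\times\BP^2$. If $X$ is smooth and contractible and $Y$ is a curve,
then $Y$ is rational because $H^1(X,\Q)=0$.

\svskip\noindent
(2) We may assume that $k\subset\C$. Let $G$ be the torus, and let $F\subset\BA^n_k$ be its fixed
locus, which is smooth. For each prime $p$ and large $m$, the set $F(\C)$ is the fixed set of the
$p^m$-torsion subgroup of $G(\C)$. By Smith theory \cite[Chapter III]{Br}, it has the mod $p$
homology of a point. Hence it has the integral homology of a point. In particular, it is nonempty
and connected. The torus acts faithfully on the normal space of $F$ at a geometric point, so
$\dim F\le n-\dim G\le3$.

If $\dim F=0$, then $F$ is a $k$-point. If $\dim F=1$, then $F$ is a form of the affine line, hence
$\BA^1_k$. If $\dim F=2$, then $F$ is $k$-rational by Theorem A, and it has a $k$-point since $k$
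is infinite.

Suppose that $\dim F=3$. Then the normal space has dimension $\dim G$. Its weights therefore form
a basis of the rational character space of $G$. They are constant along $F$ and are permuted by
the Galois group. So there is a cocharacter $\lambda:\BG_m\to G$, defined over $k$, which takes the
same positive value on all of them. The fixed locus of $\lambda$ is smooth and connected by the
argument above. It has the same tangent space as $F$ at a point of $F$, so it equals $F$.

Every weight of $\lambda$ on the coordinate ring occurs in a symmetric power of the cotangent space
at a point of $F$. Hence all the nonzero weights have the same sign, and
$\lim_{s\to0}\lambda(s)z$ exists for every $z\in\BA^n$. For $z\in\BA^n(k)$, the limit is a
$k$-point of $F$.
\QED

\end{document}
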